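# Collapse Time and Primordial Black Hole Threshold in $f(R)=R+\alpha R^2$ Gravity: Exact Bounds and the $\alpha^{3/7}$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitational collapse in the quadratic model beyond first order in $\alpha$ and beyond homogeneity. For a flat FLRW interior with $p=w\rho$ and the initial data of General Relativity (GR), the full field equations give sharp bounds for every $\alpha>0$. Collapse is faster than in GR for $w<1/3$, unchanged for $w=1/3$, and slower for $w>1/3$. For a generic spherical dust peak, the expansion in $\alpha$ fails while $\alpha R$ is still small. We derive the quasi-static system that governs this stage and prove that its first singularity precedes the GR one by $(c_*+o(1))(6\alpha\lambda)^{3/7}$. Here $\lambda$ measures the central inhomogeneity and $c_*>0$ is universal. At this order, the threshold for hiding the singularity inside a primordial black hole (PBH) of mass $M$ in a matter era *increases*, by a fraction proportional to $(\alpha/M^2)^{3/7}$. Both the sign and the power differ from those suggested by homogeneous perturbation theory.

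## I. Introduction

Black hole formation in GR was first described by Oppenheimer and Snyder, whose uniform dust ball is trapped before it becomes singular [1]. A centrally condensed cloud, described by the Lemaître–Tolman–Bondi (LTB) solution, behaves differently. Its centre collapses first, with Penston's profile [2], and the singularity can be visible [3].

The model $f(R)=R+\alpha R^2$ adds to GR a scalaron of mass $(6\alpha)^{-1/2}$ [4]. Uniform dust collapse in this model has been treated perturbatively [5]. Buoninfante et al. [6] found, numerically and from late-time asymptotics, that a closed uniform interior collapses faster than in GR. In structure formation, spherical $f(R)$ collapse is usually computed with a quasi-static scalaron, either in limiting cases [7] or numerically [8].

PBHs originate in overdense regions of the early universe [9]. In a matter era their formation is limited by inhomogeneity [10]. Kokubu et al. [11] defined the corresponding threshold $\delta_c$ by requiring the region to be trapped before light from the central singularity leaves it. Yoo et al. [12] have compared such criteria with simulations.

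The closest earlier work is that of Nashed and Eid [13]. They computed the $O(\alpha)$ correction to a flat dust interior, found an earlier horizon, and inferred a tendency of $\delta_c$ to decrease. The aims of the present study are to:

- replace their first-order result by sharp bounds valid for all $\alpha>0$;
- determine the leading shift of the collapse time for a generic inhomogeneous peak;
- obtain the sign and scaling of the threshold shift from the criterion of Ref. [11].

The study is organized as follows. Section II gives the spherical field equations, and Sec. III locates the failure of perturbation theory. Section IV treats the flat interior exactly. Section V proves the $\alpha^{3/7}$ law for the quasi-static system, and Sec. VI applies it to PBHs.

## II. Basic Formulation

We set $8\pi G=1$ and $\Phi=1+2\alpha R$. The field equations and their trace are

$$
\Phi G_{\mu\nu}=T_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\Big(\Box\Phi+\frac\alpha2R^2\Big),\qquad 6\alpha\Box R-R=T. \tag{1}
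$$

For spherical dust we use comoving coordinates,

$$
ds^2=-dt^2+\frac{b^2}{\Gamma^2}dq^2+r^2d\Omega^2,\qquad b=\partial_qr,\qquad \partial_r\equiv b^{-1}\partial_q ,
$$

and define

$$
F=\frac{\alpha\Gamma^2}{\Phi}\partial_rR,\qquad P=-\frac\alpha\Phi\Big(r\ddot R+2\dot r\dot R-\frac{rR^2}4\Big),\qquad M=\frac r2(1+\dot r^2-\Gamma^2)-r^2F .
$$

In the orthonormal frame, $G_{11}=-2\ddot r/r-(1+\dot r^2-\Gamma^2)/r^2$ and $G_{01}=-2\dot\Gamma/r$. These two components of Eq. (1) give

$$
\ddot r=-\frac M{r^2}+F+P,\qquad \dot M=r\dot rP-r^2F\,\partial_t\ln\frac\Gamma\Phi . \tag{2}
$$

The trace equation and dust conservation read

$$
R+6\alpha\Big(\ddot R-\frac{\dot\rho}\rho\dot R\Big)-\frac{6\alpha\Gamma}{r^2}\partial_r(r^2\Gamma\partial_rR)=\rho,\qquad \partial_t\frac{\rho r^2b}{\Gamma}=0 . \tag{3}
$$

Equations (2) and (3) are exact. At $\alpha=0$ they describe the LTB solution, denoted by a subscript $0$. We label its shells so that $M_0=2q^3/9$, which gives $\rho_0=4q^2/(3r_0^2b_0)$. Shell $q$ reaches $r_0=0$ at a time $t_s(q)$, and a generic peak has

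$$
t_s(q)=t_0+\lambda q^2+O(q^4),\qquad\lambda>0 . \tag{4}
$$

We write $u=t_0-t$ and $U=t_s(q)-t$.

## III. Perturbative Expansion Around an Inhomogeneous Background

Consider the marginally bound background $r_0=qU^{2/3}$. Near its centre,

$$
\rho_0=\frac4{3u^2}-\frac{40}9\lambda r^2u^{-13/3}+O(r^4).
$$

At first order we may put $R=\rho_0$ in $F$ and $P$. As $q\to0$ this gives

$$
\frac Fr=-\frac{80}9\alpha\lambda u^{-13/3},\qquad \frac Pr=-\frac{4\alpha}{u^4},\qquad\frac{M-M_0}{r^3}=\frac{4\alpha}{3u^4},
$$

where the integration constant in $M$ has been absorbed into the shell label. Writing $r=r_0(1+\varepsilon)$, Eq. (2) at the centre becomes

$$
\ddot\varepsilon-\frac4{3u}\dot\varepsilon-\frac2{3u^2}\varepsilon=-\frac{16\alpha}{3u^4}-\frac{80}9\alpha\lambda u^{-13/3}.
$$

The left side maps $u^{-p}$ to $(p-1)(p+\frac23)u^{-p-2}$. Up to the free modes $u^{-1}$ and $u^{2/3}$, we find

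$$
\varepsilon=-\frac{2\alpha}{u^2}-\frac{20}9\frac{\alpha\lambda}{u^{7/3}} . \tag{5}
$$

The first term is the homogeneous correction. It is twice the value in Ref. [13], where the density was held fixed although $\rho\propto a^{-3}$.

The second term dominates near the singularity for every $\lambda>0$. It becomes of order one at $u\sim\tau$, where

$$
\tau=(6\alpha\lambda)^{3/7}. \tag{6}
$$

At that time $\alpha R=O(\alpha^{1/7})$. The condition $\alpha R\ll1$ therefore does not ensure that perturbation theory applies.

## IV. Collapsing Flat FLRW Interior for Arbitrary $\alpha$

Let $p=w\rho$ with $0\le w\le1$. The $00$ component of Eq. (1) is

$$
3H^2+18\alpha\,(6H^2\dot H+2H\ddot H-\dot H^2)=\rho .
$$

We take the initial values of $a$, $\rho$, $H<0$ and $\dot H$ from the GR solution. Let $N=\ln(a_i/a)$ and $h=-H$, and let $h_0=\sqrt{\rho/3}=h_ie^{3(1+w)N/2}$ be the GR rate at the same scale factor. Following Ref. [14], we use the variable $X=h^{3/2}$. With primes denoting $d/dN$,

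$$
X''-3X'=\frac{h_0^2-h^2}{8\alpha h^{5/2}} . \tag{7}
$$

Now put $X=h_0^{3/2}Z$, $n=9(1+w)/4$ and $V(Z)=\frac32(Z^{1/3}-Z^{-1/3})^2$. Then

$$
Z''+(2n-3)Z'+n(n-3)Z+\frac{1}{8\alpha h_0^2}\frac{dV}{dZ}=0,\qquad Z(0)=1,\quad Z'(0)=0 .
$$

The function

$$
E=\frac12Z'^2+\frac{n(n-3)}2(Z^2-1)+\frac{V}{8\alpha h_0^2}
$$

satisfies

$$
E(0)=0,\qquad E'=-(2n-3)Z'^2-\frac{3(1+w)V}{8\alpha h_0^2}\le0 .
$$

If $n=3$, uniqueness gives $Z\equiv1$. Otherwise $Z''(0)\ne0$, so $E<0$ for all $N>0$. Since $V\ge0$, this forces $(n-3)(Z^2-1)<0$.

The right side of Eq. (7) thus has the sign of $n-3$. Integrating twice compares $h$ with

$$
h_\infty=h_i\Big[1+\frac n3\big(e^{3N}-1\big)\Big]^{2/3}.
$$

For every $\alpha>0$ and $N>0$ we obtain

$$
\boxed{\;h_0<h<h_\infty\ \ (w<\tfrac13),\qquad h=h_0\ \ (w=\tfrac13),\qquad h_\infty<h<h_0\ \ (w>\tfrac13).\;} \tag{8}
$$

These bounds keep Eq. (7) regular for all $N$, so there is no bounce. Both are sharp. As $\alpha\to0$, the inequality $E\le0$ gives $V=O(\alpha)$ at fixed $N$, and hence $h\to h_0$. As $\alpha\to\infty$, Eq. (7) gives $h\to h_\infty$.

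The elapsed time is $\int dN/h$. An initially untrapped comoving sphere of coordinate radius $r_b$ becomes trapped when $r_bah=1$. By Eq. (8), both the horizon and the singularity form earlier than in GR for $w<1/3$, and later for $w>1/3$. For dust the optimal bounds are

$$
0.839\ldots=\frac32\int_0^1\frac{x\,dx}{(\frac34+\frac14x^3)^{2/3}}<\frac{t_{\rm coll}(\alpha)}{t_{\rm coll}^{\rm GR}}<1 . \tag{9}
$$

As in Ref. [13], these statements concern the interior solution, without matching to an exterior.

## V. Inhomogeneous Collapse in the Non-Perturbative Regime

### A. The quasi-static system

At $u\sim\tau$ the dense core has $q\sim(\tau/\lambda)^{1/2}$, radius $r\sim\sqrt{6\alpha}$, and $\rho\sim R\sim\tau^{-2}$. Its infall speed $v=\sqrt{6\alpha}/\tau$ is small, with $v^2\propto\alpha^{1/7}$.

We assume that free scalaron oscillations are not excited, so that $\partial_t\sim\tau^{-1}$. Then $\Phi-1$, $\Gamma-1$, $P/F$ and $\tau\dot M/M$ are all $O(v^2)$. So is the relative size of the time derivatives in the trace equation. At leading order, Eqs. (2) and (3) reduce to

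$$
\ddot r=-\frac{2q^3}{9r^2}+\alpha\,\partial_rR,\qquad (1-6\alpha\Delta)R=\rho=\frac{4q^2}{3r^2b}, \tag{10}
$$

where $\Delta$ is the flat Laplacian and $R$ is bounded.

This is the quasi-static approximation of Refs. [7, 8], applied to the quadratic model. At $\alpha=0$ it gives the relativistic LTB trajectories exactly, and it retains all orders in $\alpha\Delta$. Its relation to Eq. (1) rests on the power counting above. The rest of this section is a proof about Eq. (10).

### B. Initial data and rescaling

We give Eq. (10) the positions and velocities, at $t=0$, of an LTB solution on $0\le t<t_0$, $0\le q<\infty$. This solution need not be marginally bound. We assume Eq. (4) and the following:

1. The function $r_0/q$ is smooth in $(t,q^2)$, and $b_0>0$.
2. Outside any neighbourhood of $(t_0,0)$, the quantities $\ln b_0$, $\dot b_0/b_0$ and $\Delta\rho_0$ are bounded.
3. The initial density is greatest at the centre, and its upper limit at infinity is smaller.

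These conditions cover a smooth peak in an expanding dust universe with no earlier shell crossing.

Near $(t_0,0)$, the energy integral $\dot r_0^2=2M_0/r_0-q^2k(q)$ gives $r_0=qU^{2/3}W(kU^{2/3})$, with $W$ analytic and $W(0)=1$. As $(u,q)\to0$,

$$
b_0\simeq\frac{u+\frac73\lambda q^2}{(u+\lambda q^2)^{1/3}},\qquad
\rho_0\simeq\frac{4}{3(u+\lambda q^2)(u+\frac73\lambda q^2)},\qquad
\Big|\frac{\dot b_0}{b_0}\Big|\le\frac{2+o(1)}{3U}. \tag{11}
$$

Each derivative with respect to $q^2$ costs a factor $O(U^{-1})$, and $\partial r_0^2/\partial q^2$ is comparable to $U^{4/3}$. Since $r_0^2=O(U^{7/3})$ and $\Delta=6\partial_{r^2}+4r^2\partial_{r^2}^2$, we have

$$
\|\Delta\rho_0\|\le Cu^{-13/3}. \tag{12}
$$

Here $\|\cdot\|$ is the supremum over shells, and $C$ denotes constants independent of small $\alpha$.

Put $s=(t-t_0)/\tau<0$ and $y=q(\lambda/\tau)^{1/2}$. We measure $r$ in units of $\sqrt{6\alpha}$ and $\rho,R$ in units of $\tau^{-2}$, and now write $b=\partial_yr$. Then

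$$
\rho=\frac{4y^2}{3r^2b},\qquad R=K*\rho,\qquad K(\mathbf x)=\frac{e^{-|\mathbf x|}}{4\pi|\mathbf x|}.
$$

Because $K>0$ and $\int K=1$, we have $0\le R\le\|\rho\|$.

Let a bar denote the volume average inside a shell. Integrating the equation for $R$ gives $\partial_rR=r(\bar R-\bar\rho)/3$. Equation (10) and its radial derivative become

$$
\frac{r_{ss}}r=-\frac{4\bar\rho-\bar R}{18},\qquad
\frac{b_{ss}}b=\mathcal A[b]\equiv\frac{4\bar\rho-\bar R}9-\frac{4\rho-R}6 . \tag{13}
$$

The background obeys Eq. (13) with $R$ replaced by $\rho_0$, and we call the resulting coefficient $\mathcal A_0$. With $b=b_0e^\psi$ and $\mathcal H=\partial_s\ln b_0$, the problem is

$$
\psi_{ss}+2\mathcal H\psi_s+\psi_s^2=\mathcal A[b_0e^\psi]-\mathcal A_0 , \tag{14}
$$

with zero initial data.

### C. Response of the force to a deformation

Consider a variation $\delta\ln b=z(y)$. Since $r=\int_0^yb\,dy$, the quantity $\zeta=\delta\ln r$ is a weighted mean of $z$, so $|\zeta|\le\|z\|$. At fixed $y$,

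$$
\delta\rho=-(2\zeta+z)\rho,\qquad\delta\bar\rho=-3\zeta\bar\rho .
$$

The displacement $\boldsymbol\xi=\zeta\mathbf x$ has a gradient with eigenvalues $(z,\zeta,\zeta)$, so its Lipschitz constant is at most $\|z\|$. Mass elements are unchanged, and $\int|\mathbf x||\nabla K|\,d^3x=3$. Therefore

$$
|\delta R|=\Big|\int[\boldsymbol\xi(\mathbf x)-\boldsymbol\xi(\mathbf x')]\cdot\nabla K(\mathbf x-\mathbf x')\,\rho(\mathbf x')\,d^3x'\Big|\le3\|\rho\|\|z\| .
$$

Also $\delta\bar R$ is the average of $\delta R+(R-\bar R)(2\zeta+z)$. A function with values in $[0,\|\rho\|]$ has mean absolute deviation at most $\|\rho\|/2$, so $|\delta\bar R|\le\frac92\|\rho\|\|z\|$. It follows that

$$
|\delta\mathcal A|=\Big|\tfrac43(\rho-\bar\rho)\zeta+\tfrac23\rho z+\tfrac16\delta R-\tfrac19\delta\bar R\Big|\le3\|\rho\|\|z\| .
$$

Integrating along $be^{\sigma z}$ for $0\le\sigma\le1$ gives

$$
\|\mathcal A[be^z]-\mathcal A[b]\|\le3e^{3\|z\|}\,\|\rho[b]\|\,\|z\| . \tag{15}
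$$

Equation (14) is thus a locally Lipschitz ordinary differential equation in the space of bounded continuous functions of $y$. It has a unique maximal solution, which ends at some $s_\alpha\le0$. We set $T_\alpha=t_0+\tau s_\alpha$.

### D. Approach to the singularity

We have $K*\rho_0-\rho_0=K*\Delta\rho_0$. By Eqs. (11) and (12), there is a $u_1>0$, independent of $\alpha$, such that for $|s|\le u_1/\tau$,

$$
2\|\mathcal H\|\le\frac{1.35}{|s|},\qquad 3\|\rho_0\|\le\frac{4.05}{s^2},\qquad\|\mathcal A[b_0]-\mathcal A_0\|\le C|s|^{-13/3}.
$$

Let $\eta=10^{-3}$. As long as $\|\psi\|+|s|\|\psi_s\|\le\eta$, Eqs. (14) and (15) give

$$
\|\psi_{ss}\|\le\frac{1.4}{|s|}\|\psi_s\|+\frac{4.1}{s^2}\|\psi\|+j,\qquad j=C|s|^{-13/3}. \tag{16}
$$

The coefficients are positive. Hence a function satisfying the reverse inequality bounds $\|\psi\|$, and its derivative bounds $\|\psi_s\|$, if they do so initially. For powers,

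$$
\Big(\partial_s^2-\frac{1.4}{|s|}\partial_s-\frac{4.1}{s^2}\Big)|s|^{-p}=(p^2-0.4p-4.1)\,|s|^{-p-2}, \tag{17}
$$

and the bracket on the right is positive for both $p=7/3$ and $p=9/4$.

On the earlier interval $0\le t\le t_0-u_1$, the unscaled equation has bounded coefficients and an $O(\alpha)$ source. Gronwall's inequality gives $\psi,\dot\psi=O(\alpha)$ there. At $|s|=u_1/\tau$, these bounds read $\psi=O(|s|^{-7/3})$ and $\psi_s=O(|s|^{-10/3})$. Comparison with $B|s|^{-7/3}$, for large $B$, now yields

$$
\|\psi\|\le B|s|^{-7/3},\qquad\|\psi_s\|\le\tfrac73B|s|^{-10/3}\qquad(-u_1/\tau\le s\le-s_1). \tag{18}
$$

We choose $s_1$ so that $\frac{10}3Bs_1^{-7/3}<\eta$, which preserves the condition used in Eq. (16). Both $B$ and $s_1$ are independent of small $\alpha$. In particular, $s_\alpha>-s_1$.

### E. Location of the breakdown

On bounded intervals of $s$ and for $y\ge Y$, the background densities $\rho_0,\bar\rho_0$ are $O(Y^{-4}+\tau^2)$. The logarithmic rates of $b_0$ and $r_0$ are $O(Y^{-2}+\tau)$. By Eq. (18), for large $Y$ and small $\alpha$, both $|b_s/b|$ and $|r_s/r|$ are below $1/(10s_1)$ on $y\ge Y$ at $s=-s_1$.

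Suppose that, on $y\ge Y$, $b$ and $r$ stay within a factor of two of their values at $-s_1$. The matter beyond $Y$ then contributes $O(Y^{-4}+\tau^2)$ to $R$ and $\bar R$.

The matter inside $Y$ contributes at most $\bar\rho(Y)$ to $\bar R$ on these shells, whatever its distribution. A unit shell at radius $x'\le x$ contributes

$$
\frac{e^{-x}\sinh x'}{4\pi xx'}\le\frac1{8\pi x^2}
$$

to $R(x)$. The inner matter therefore adds at most $r(Y)\bar\rho(Y)/6$ to $R$. Since $r(Y)$ is of order $Y^{7/3}$,

$$
\rho,\ \bar\rho,\ R,\ \bar R\le C\,(Y^{-5/3}+\tau^2)\qquad(y\ge Y). \tag{19}
$$

For large $Y$, Eq. (13) then shows that $b$ and $r$ change by less than 20% in a time $s_1$. By continuity the supposition holds up to $s_\alpha$. Thus $\psi$ and $\psi_s$ stay bounded on $y\ge Y$.

If $\|\rho\|$ also stays bounded, so does $\mathcal A$. Then $b$, $b_s$ and $r/y$ are bounded on $y\le Y$, and $b=4y^2/(3r^2\rho)$ is bounded away from zero, so the solution continues. A breakdown at $s_\alpha<0$ is therefore a divergence of the density inside the core $y\le Y$.

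### F. A maximum principle for the density

For $\ell=\rho^{-1/3}$, Eq. (13) gives

$$
\frac{\ell_{ss}}\ell=-\frac{4\rho-R}{18}-\frac29\Big(\frac{b_s}b-\frac{r_s}r\Big)^2 .
$$

Let $L=\inf_y\ell=\|\rho\|^{-1/3}$. We take second differences in $s$ along shells that approach the infimum, using $L(s\pm\epsilon)\le\ell(s\pm\epsilon,y)$. The ratio $\ell_{ss}/\ell$ is continuous in $s$ uniformly in $y$, so in the sense of distributions

$$
L_{ss}\le-\frac{1+g}{6L^2},\qquad g=\frac13\Big(1-\frac{\|R\|}{\|\rho\|}\Big)\ge0 . \tag{20}
$$

In particular, $L$ is concave. The central GR value $L_0=\rho_0(s,0)^{-1/3}$ satisfies $L_{0,ss}=-1/(6L_0^2)$. The difference $D=L_0-L$ therefore obeys

$$
D_{ss}\ge\frac{L+L_0}{6L^2L_0^2}\,D+\frac g{6L^2}. \tag{21}
$$

By assumption 3, initially $D=0$ and its right derivative is nonnegative. Gronwall's inequality, applied to the negative part of $D$, gives $D\ge0$. Hence $D$ is convex and nondecreasing.

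Assumption 3 also gives $g>0$ at early times, so $D$ becomes positive. Since $L_0\to0$ as $s\to0$ while $L>0$, we conclude that $s_\alpha<0$. This step holds for every $\alpha>0$.

For small $\alpha$ the advance is uniform. On $-2s_1\le s\le-s_1$, Eqs. (11) and (18) bound $L$ from above. They also confine the set $\{\rho>\|\rho\|/2\}$ to a ball of fixed radius $x_1$. Since $K$ decreases radially, its integral over any such ball is at most $1-(1+x_1)e^{-x_1}$. On this interval, therefore,

$$
g\ge\tfrac16(1+x_1)e^{-x_1}.
$$

Equation (21) now gives $D\ge D_1>0$ for $s\ge-s_1$, with $D_1$ independent of $\alpha$. Because $L_0\le|s|^{2/3}$ there,

$$
-s_1<s_\alpha\le-D_1^{3/2}. \tag{22}
$$

### G. The universal limit

As $\alpha\to0$, every rescaled background tends locally uniformly, together with $b_0$ and $\mathcal H$, to Penston's solution

$$
r_P=y\,(y^2-s)^{2/3},\qquad b_P=\partial_yr_P .
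$$

The terms of Eq. (14) also converge, uniformly in $y$, for bounded $\psi,\psi_s$ and compact intervals of $s<0$. To see this, fix a large $Y$. For $y\ge Y$, the quantities $\mathcal H$, $\mathcal A_0$ and $\mathcal A$ are small by the estimates leading to Eq. (19). For $y\le Y$, replace $b_0$ beyond $Y$ by the multiple of $b_P$ that matches it at $Y$. This changes $\mathcal A$ on $y\le Y$ by $O(Y^{-4}+\tau^2)$. The ratio of the modified function to $b_P$ tends uniformly to one, so Eq. (15) applies. We let $\alpha\to0$ and then $Y\to\infty$.

Now take two solutions, possibly with different profiles, and use the larger $s_1$. On a fixed interval $[-S,-s_1]$, their difference $z$ obeys Eq. (16) with $j\to0$ as both couplings vanish. At $s=-S$, Eq. (18) bounds $z$ and $z_s$ by the function $CS^{-1/12}|s|^{-9/4}$ and its derivative. Equation (17) with $p=9/4$ gives

$$
\limsup\big(\|z\|+|s|\|z_s\|\big)\le CS^{-1/12}|s|^{-9/4}.
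$$

Since $S$ is arbitrary, the solutions converge to a limit independent of the profile. By the same comparison, this limit is the unique solution of Eq. (14) about $b_P$ with the decay (18) as $s\to-\infty$.

This limiting problem has no parameters. We define $-c_*$ as the end of its maximal interval of existence. Continuous dependence gives $\liminf s_\alpha\ge-c_*$, and Eq. (22) then shows that $c_*>0$.

It remains to exclude a later breakdown of the approximating solutions. Section V E and Eq. (20) apply to the limit, so its function $L$ is concave and tends to zero at $-c_*$. Fix $s'<-c_*$ and take $s''\in(s',-c_*)$ close to $-c_*$. For small $\alpha$, concavity of the corresponding function $L_\alpha$ implies

$$
s_\alpha\le s''+\frac{(s''-s')L_\alpha(s'')}{L_\alpha(s')-L_\alpha(s'')}.
$$

Letting $\alpha\to0$ and then $s''\to-c_*$ gives $\limsup s_\alpha\le-c_*$. We have proved the following.

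**Theorem.** *For the data of Sec. V B, the solution of Eq. (10) ends at a time $T_\alpha<t_0$ for every $\alpha>0$. There is a number $0<c_*<\infty$, independent of the data, such that as $\alpha\to0$,*

$$
\boxed{\;T_\alpha=t_0-\big(c_*+o(1)\big)(6\alpha\lambda)^{3/7}.\;} \tag{23}
$$

*For small $\alpha$ the density diverges at $T_\alpha$, and it does so only within a radius $O(\sqrt\alpha)$ of the centre.*

## VI. Consequences for PBH Formation in $f(R)=R+\alpha R^2$

### A. Matter era

Consider peaks of fixed shape and amplitude $\delta$, with overdense region $q\le q_b$ and $t_s'\ge0$ there. Following Ref. [11], we trace back the outgoing light ray that meets $q_b$ when $r=2M$. Above the GR threshold it leaves the regular centre at a time $t_0-\omega(\delta)$, and $\omega\to0$ as $\delta\downarrow\delta_c^{\rm GR}$.

We work at the order of Sec. V A. The strongly modified core has size $O(\sqrt\alpha)$, so its light-crossing time is $o(\tau)$. Outside the core the perturbative corrections fall off as $\alpha/r^2$ at leading order, and they also displace the ray by $o(\tau)$. By Eq. (23), the first singularity is hidden when

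$$
\omega(\delta)>\big(c_*+o(1)\big)\tau . \tag{24}
$$

This is more restrictive than the GR condition $\omega>0$.

The slope of $\omega$ can be found in the small-amplitude regime of Refs. [10, 11]. There $t_s\propto\delta^{-3/2}$, and the binding energy is negligible along the ray, so $r_0=qU^{2/3}$. The null condition $dt/dq=b_0$ becomes

$$
\frac{dU}{dq}=t_s'\Big(1-\sqrt{2M_0/r_0}\Big)-U^{2/3},\qquad U(q_b)=\frac8{27}q_b^3,\qquad\omega=U(0).
$$

The derivative of the right side with respect to $U$ is $\dot b_0$. Differentiating the equation with respect to $\delta$ and integrating gives

$$
\frac{d\omega}{d\delta}=\frac3{2\delta}\int_0^{q_b}t_s'\Big(1-\sqrt{2M_0/r_0}\Big)\exp\Big(-\int_0^q\dot b_0\,dq'\Big)dq . \tag{25}
$$

By the Raychaudhuri equation the ray is untrapped for $q<q_b$, so the integral is positive. Near the centre these rays satisfy $t-t_0\le Cq^{7/3}$. Hence $U\ge\lambda q^2/2$ and $|\dot b_0|\le Cq^{-2/3}$, which is integrable. Equation (25) therefore has a finite positive limit $\omega_1$ at the GR threshold, and Eq. (24) yields

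$$
\boxed{\;\delta_c^{(\alpha)}\simeq\delta_c^{\rm GR}+\frac{c_*}{\omega_1}(6\alpha\lambda)^{3/7}>\delta_c^{\rm GR}.\;} \tag{26}
$$

Both $\lambda$ and $\omega_1$ are evaluated on the critical GR solution. At fixed shape, $\lambda\propto M^{1/3}$ and $\omega_1\propto M$, where $M$ is the mass of the region expressed as a length. The fractional shift is thus proportional to $(\alpha/M^2)^{3/7}$.

The threshold rises because the short-range scalaron force hastens the collapse of the core much more than the trapping of the boundary. For $\alpha\sim10^9M_{\rm Pl}^{-2}$ and a mass of $10^{15}\,$g, one has $(\alpha/M^2)^{3/7}\sim10^{-12}$, compared with $\alpha/M^2\sim10^{-29}$. The effect greatly exceeds the first-order estimate but is observationally small.

### B. Radiation era

For $T=0$, Eq. (1) gives $6\alpha\Box R=R$. If $R$ and its normal derivative vanish initially, uniqueness gives $R\equiv0$, and Eq. (1) is exactly Einstein's equation. This property of traceless matter is known (see, e.g., Ref. [15]). It implies that, with an unexcited scalaron, the radiation-era threshold and critical exponent equal their GR values for every $\alpha$.

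In the settings considered here, neither era shows the reduced threshold on which the illustrative bound $\alpha\lesssim10^{-2}M_{\rm Pl}^{-2}$ of Ref. [13] relies.

## VII. Conclusion

We have obtained sharp bounds on flat homogeneous collapse for all $\alpha>0$, and a universal non-analytic law for the collapse time of a generic dust peak. Table I compares these results with earlier work.

**Table I.** Comparison with earlier studies.

| Topic | Earlier works | This study |
|---|---|---|
| Homogeneous collapse | First order in $\alpha$ [5, 13]; numerical closed dust solutions [6] | Sharp flat-interior bounds for all $\alpha>0$ and $0\le w\le1$ |
| Inhomogeneous collapse | Numerical quasi-static evolution [8] | Proof of the $\alpha^{3/7}$ law with a universal coefficient |
| Range of perturbation theory | $\alpha R\ll1$ [13] | Also requires $t_0-t\gg(6\alpha\lambda)^{3/7}$ |
| Matter-era threshold | GR criterion [11]; suggested decrease with $\alpha$ [13] | Increase proportional to $(\alpha/M^2)^{3/7}$ |

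Equations (8) and (9) are proved in the full theory, and Eq. (23) is proved for the quasi-static system. The passage from Eq. (1) to that system, and hence Eq. (26), is a leading-order asymptotic derivation with small parameter $v^2\propto\alpha^{1/7}$. We have not proved an error estimate for this passage or evaluated $c_*$ numerically.

Finally, the criterion of Ref. [11] is sufficient for PBH formation but not necessary, since collisionless matter can form a black hole after the dust description fails [12]. That later stage, and collapse with an excited scalaron, remain open.

## Data Availability Statement

This work is analytic and produced no data.
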